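# A short proof of the conjugacy theorem for standard one-counter shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger and Matsumoto proved that if a subshift is conjugate to a standard one-counter shift, then all its sufficiently high block presentations are standard one-counter shifts. We give a short proof, by replacing the definition with four asymptotic conditions that pass directly through a conjugacy. We also give short proofs of their results on flow equivalence and K-groups, and we correct their simplicity criterion.

## 1. Introduction

Standard one-counter shifts were introduced by Krieger and Matsumoto [KM]; we use the numbering of the arXiv version. The prototypes are the coded systems of
$$\{a^kb^m\rho:1\le m\le k\}\quad\text{(reset)},\qquad \{a^kb^k\tau:k\ge1\}\quad\text{(counter)},$$
and of the union of these two codes. The central structure theorem is [KM, Theorem 3.11], which is part (ii) below.

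**Theorem A.** *Let $X$ be a subshift conjugate to a standard one-counter shift.*

*(i) If $X$ is strongly synchronizing, then $X$ is a standard one-counter shift.*

*(ii) For all large $n$, the $n$-block system $X^{[n]}$ is a standard one-counter shift, and it is the Markov coded system of its associated code.*

The only earlier proof I know is the original one [KM, §3b]. It treats one-block conjugacies compatible with the synchronizing symbols. After six preparatory lemmas, it writes down nine new parameters and verifies four inclusions between codes by cases. Krieger [Kr] later used the same method for a related class.

**What is new.** Proposition 1 characterizes standard one-counter shifts by their behaviour on arbitrarily long constant runs. In particular, the "reset condition" and the identification of the reset exits follow from that behaviour, so neither has to be tracked through a conjugacy. Invariance then comes from one observation: a block code commutes with splicing points along long constant runs. This works for arbitrary conjugacies, which gives the sharper statement (i). The whole proof is in Sections 3 and 4 and uses no outside results.

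Sections 5–7 treat the other principal results of [KM].

**Theorem B.** *A standard one-counter shift with reset is not flow equivalent to its inverse.*

This is [KM, Corollary 4.3], which is deduced there from the ideal structure of $C^*$-algebras. Our proof is a few lines of topological dynamics.

**Theorem C.** *For a standard one-counter shift the following are equivalent:*

*(i) every exit is a reset exit;*

*(ii) the future $\lambda$-graph system has no proper hereditary subset;*

*(iii) the $C^*$-algebra of that system is simple.*

*The past $\lambda$-graph system always has a proper hereditary subset, and its $C^*$-algebra is never simple.*

Theorem 4.1(i) and Corollary 4.2(i) of [KM] assert this with "some exit" in place of "every exit". That version is false: the union of the two prototype codes is a counterexample (Section 6). So for shifts with both kinds of exit, our proof of Theorem B also fills a gap.

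## 2. Definitions

Subshifts are two-sided and transitive: any two admissible words $f,g$ occur in an admissible word $fhg$. "Almost all" means all but finitely many.

An admissible word $s$ is *synchronizing* if $fsg$ is admissible whenever $fs$ and $sg$ are. An admissible word containing a synchronizing word is synchronizing. A *marker* is a synchronizing letter. An *excursion* is an admissible word of length at least two whose markers are exactly its first and last letters.

A subshift is *strongly synchronizing* if it has a synchronizing word and there is $Q$ such that, whenever a block $x_{[i,j]}$ of a point is synchronizing, $x_{[i-Q,j+Q]}$ contains a marker. Its Markov code $\mathcal C(X)$ consists of the excursions with the last letter removed; that letter specifies which code words may follow. Every chain of excursions overlapping in markers is admissible, and by transitivity such chains are dense. Hence $X$ is the Markov coded system of $\mathcal C(X)$.

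A pair of fixed points $(a^\infty,b^\infty)$ is *characteristic* if it is the unique pair with the following properties.

- **(a)** The points that begin with $a^\infty$, end with $b^\infty$, and contain no synchronizing word form a single orbit.
- **(b)** Some point that begins with $b^\infty$ and ends with $a^\infty$ contains a synchronizing word.
- **(c⁻)** There is $K$ such that, if $x$ ends with $a^\infty$, $x_{[i,j]}$ is synchronizing, and $x_{(j,\infty)}$ contains no synchronizing word, then $x_n=a$ for $n\ge j+K$.
- **(c⁺)** The mirror image of (c⁻) holds for points that begin with $b^\infty$.

Let $X$ be strongly synchronizing with a characteristic pair. We assume $a\ne b$; for standard shifts this follows from (b) and (S1) below. Fix a point
$$z=a^\infty c\,b^\infty$$
of the orbit in (a), with the word $c$ as short as possible. Define three sets of words.

- The set $U$ of *entrances*: $ua^\infty$ occurs in $X$, the first letter of $u$ is its only marker, and $u$ does not end with $a$.
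- The set $V$ of *exits*: $b^\infty v$ occurs in $X$, the last letter of $v$ is its only marker, and $v$ does not begin with $b$.
- The set $W$, defined like $V$ with $a$ in place of $b$.

By (b), $U$ and $V$ are nonempty. They are also finite. Indeed, if $x_{[0,\infty)}=ua^\infty$, then (c⁻) applies to $x_{[0,Q]}$ and gives $|u|\le Q+K$; the argument for $V$ is symmetric.

An exit $v$ is a *reset exit* if there is $D\ge0$ with $cb^mv\in W$ for all $m>D$. Let $D(v)$ be the least such $D$. The other exits are *counter exits*, and for them we put $D(v)=0$. The shift *has reset* if it has a reset exit. Put
$$W_0=W\setminus\{cb^mv: v\text{ a reset exit},\ m>D(v)\}.$$

A *counting rule* is a partition $V=V_1\sqcup V_2$ together with sets
$$R(u,v)=\begin{cases}\{n\in\mathbb Z:n\le p(u)+q(v)\},&v\in V_1,\\ A(u)+B(v),&v\in V_2,\end{cases}\qquad (u\in U),$$
where $p(u),q(v)$ are integers and $A(u),B(v)$ are finite sets of integers.

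The shift $X$ is a **standard one-counter shift**, or briefly *standard*, if:

- **(S1)** no point containing a synchronizing word ends with $b^\infty$;
- **(S2)** $W_0$ is finite;
- **(S3)** for some counting rule in which $V_1$ is the set of reset exits, the set of excursions differs in only finitely many words from
$$M=\{ua^kw:w\in W_0\}\ \cup\ \{ua^kcb^mv: v\in V,\ m>D(v),\ m-k\in R(u,v)\},$$
where $u\in U$ and $k\ge1$.

**Comparison with [KM].** This is the definition in [KM, §3a], written with excursions as in [Kr]. There $a,b,c,V,W$ are called $\alpha_-,\alpha_+,c_X,\Omega^+,\Omega^-$. Condition (S1) is $\Sigma_-^+(X)=\emptyset$, and (S2) is the reset condition. Condition (S3) is equation (3.10), with
$$p=D_-+M_-,\quad q=D-D_+-M_+,\quad A=\Delta_-+J_-,\quad B=-(\Delta_++J_+).$$
The values of $\Delta_\pm$ are finite sets, as in (3.7) and (3.16) there. The parameters in [KM] are nonnegative, but this is no restriction: add a large constant to $p,A$ and subtract it from $q,B$. Finally, by (3.10), the code $\mathcal C^{(X)}$ that [KM] associate to a standard shift equals $\mathcal C(X)$.

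## 3. An asymptotic criterion

**Proposition 1.** *Let $X$ be strongly synchronizing with a characteristic pair, as above. Then $X$ is standard if and only if the following hold.*

1. *No point containing a synchronizing word ends with $b^\infty$.*
2. *There is $r$ such that $x_{[i,j]}$ is a subword of $z$ whenever $x\in X$ and $x_{[i-r,j+r]}$ is not synchronizing.*
3. *For each $u\in U$ and $w\in W$, the word $ua^kw$ is admissible for all large $k$.*
4. *There are a counting rule and $N\ge1$ such that, for $u\in U$, $v\in V$ and $k,m\ge N$,*
$$ua^kcb^mv\text{ is admissible}\iff m-k\in R(u,v).$$

*Proof.* Whenever $V_1$ is the set of reset exits, the definitions give:

$(*)$ for each $u\in U$ and $w\in W$, we have $ua^kw\in M$ for all large $k$.

Indeed, either $w\in W_0$, or $w=cb^mv$ with $m>D(v)$ and $R(u,v)$ a half-line.

**Necessity.** Condition (1) is (S1), and (3) follows from $(*)$.

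A non-synchronizing admissible word contains no marker, so by transitivity it lies inside an excursion. By (S2) and (S3), every excursion is a subword of $z$ apart from a prefix and a suffix of bounded length. This gives (2).

For (4), take $N$ larger than every $D(v)$ and larger than the lengths of $c$, of the words in $U\cup V\cup W_0$, and of the exceptional words in (S3). In the definition of $M$, the displayed powers are maximal runs, and all other runs are shorter than $N$. So for $k,m\ge N$, the word $ua^kcb^mv$ can belong to $M$ only with these same $u,k,m,v$. This gives (4).

**Sufficiency.** Strong synchronization and (2) give:

(2′) deleting $r+Q$ letters from each end of a long marker-free admissible word leaves a subword of $z$.

*Step 1: $V_1$ is the set of reset exits.* Fix $u\in U$, $v\in V$ and $m\ge N$. By (3), $cb^mv\in W$ if and only if $ua^kcb^mv$ is admissible for all large $k$. By (4), this holds if and only if $v\in V_1$. This proves the claim. It also shows that $cb^mv\notin W_0$ for all $v\in V$ and $m\ge N$.

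*Step 2: $W_0$ is finite.* A run of more than $|c|$ letters $a$ occurs in $z$ only in its left tail. Apply (2′) to $a^kw$ without its last letter, where $w\in W$ and $k$ is large. We see that $w$ is a prefix of $cb^\infty$ followed by a word of bounded length. If $W_0$ were infinite, it would therefore contain words $cb^mv$ with $m\to\infty$ and with $v$ fixed and not beginning with $b$. Then $v\in V$, contradicting Step 1.

*Step 3: almost all words of $M$ are excursions.* Only admissibility needs checking. Since $m-k$ is bounded above, only finitely many words of $M$ have $k<N$. Only finitely many have $m<N$ and $v\in V_2$, because $R(u,v)$ is then finite. Those with $k,m\ge N$ are admissible by (4). Every remaining word is $ua^kw$ with $w$ in the finite set
$$W_0\cup\{cb^mv:v\in V_1,\ D(v)<m<N\}\subset W.$$
Almost all of these are admissible by (3).

*Step 4: almost all excursions lie in $M$.* By (2′), an excursion is a subword of $z$ with a bounded prefix and suffix attached. Hence any infinite set of excursions contains a sequence of one of the forms
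$$fa^kh,\qquad fb^mh,\qquad fa^kcb^mh,$$
with $f,h$ fixed and all displayed exponents tending to infinity. We may take the displayed runs to be maximal.

In the first case $f\in U$ and $h\in W$, so the sequence is eventually in $M$ by $(*)$. The second case contradicts (1), since $fb^\infty$ would occur in $X$. In the third case $f\in U$ and $h\in V$, so the sequence is eventually in $M$ by (4). Thus no infinite set of excursions is disjoint from $M$. ∎

## 4. Proof of Theorem A

Let $\varphi:X\to Y$ be a conjugacy with $Y$ standard, and let $[-L,L]$ be a coding window for both $\varphi$ and $\varphi^{-1}$. Objects belonging to $Y$ carry primes. We need one well-known fact (compare [KM, Lemma 2.1]).

**Lemma 2.** *If $(\varphi x)_{[i,j]}$ is synchronizing, then so is $x_{[i-2L,j+2L]}$. The same holds for $\varphi^{-1}$.*

*Proof.* Let $x^1,x^2\in X$ agree with $x$ on $[i-2L,j+2L]$. Their images agree with $\varphi x$ on $[i-L,j+L]$. So some $y\in Y$ equals $\varphi x^1$ on $(-\infty,j+L]$ and $\varphi x^2$ on $[i-L,\infty)$. Then $\varphi^{-1}y$ equals $x^1$ on $(-\infty,j]$ and $x^2$ on $[i,\infty)$, which is the required gluing. ∎

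By Lemma 2, properties (a), (b) and (c±) of a pair of fixed points pass through $\varphi$ in both directions, with $K$ replaced by $K+3L$. So $X$ has a characteristic pair, and we may take $z'=\varphi z$. Likewise (1) and (2) pass from $Y$ to $X$, with $r=r'+3L$.

**Proof of (i).** It remains to verify (3) and (4) for $X$.

Suppose that a sequence $x$ ends, and a sequence $y$ begins, with the same constant tail. Define their *splice* by
$$(x*_sy)_i=\begin{cases}x_i,&i<s/2,\\ y_{i-s},&i\ge s/2.\end{cases}$$

For each $u\in U$ choose a point $x_u$ ending with $ua^\infty$. For each $v\in V$ choose a point $y_v$ beginning with $b^\infty v$. For all large $s$ and $t$,
$$x_u*_s(z*_ty_v)\in X\iff \varphi x_u*_s(\varphi z*_t\varphi y_v)\in Y.\tag{$**$}$$
Indeed, adjacent pieces agree on a long interval around each cut, so every coding window is a window of a single piece. Thus $\varphi$ maps the left splice to the right one if the left one is in $X$. In the same way, $\varphi^{-1}$ maps the right splice to the left one if the right one is in $Y$.

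The point $\varphi x_u$ contains a synchronizing word, and hence a marker. So it ends with $u'(a')^\infty$ for an entrance $u'$ of $Y$. Similarly, $\varphi y_v$ begins with $(b')^\infty v'$ for an exit $v'$. The two splices in $(**)$ therefore have the forms
$$\cdots ua^kcb^mv\cdots\qquad\text{and}\qquad\cdots u'(a')^{k'}c'(b')^{m'}v'\cdots.$$
Here $k-s$ and $k'-s$ depend only on $u$, while $m-t$ and $m'-t$ depend only on $v$. Write $k'=k+\kappa(u)$ and $m'=m+\mu(v)$.

The displayed words begin and end with markers, and the omitted tails are admissible next to those markers. So each splice lies in its shift exactly when its displayed word is admissible. By $(**)$ and (4) for $Y$, for all large $k,m$,
$$ua^kcb^mv\text{ is admissible}\iff m-k\in R'(u',v')+\kappa(u)-\mu(v).$$
The right side is a counting rule: add $\kappa(u)$ to $p'(u')$ and $A'(u')$, and subtract $\mu(v)$ from $q'(v')$ and $B'(v')$. Since $U$ and $V$ are finite, this proves (4).

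For (3), let $y$ be a point beginning with $a^\infty w$, where $w\in W$. Then $\varphi y$ begins with $(a')^\infty w'$ for some $w'\in W'$. By (3) for $Y$, we have $\varphi x_u*_s\varphi y\in Y$ for all large $s$. Applying $\varphi^{-1}$ gives $x_u*_sy\in X$ for all large $s$, which is (3).

By Proposition 1, $X$ is standard.

**Proof of (ii).** Let $x_{[i,j]}$ be synchronizing. By Lemma 2 and strong synchronization of $Y$, the point $\varphi x$ has a marker at some position $h$ within $2L+Q'$ of $[i,j]$. By Lemma 2 again, $x_{[h-2L,h+2L]}$ is synchronizing.

A word of $X^{[n]}$ is synchronizing exactly when the word of $X$ that it spells is. Hence $X^{[n]}$ is strongly synchronizing for every $n\ge4L+1$. It is standard by (i), and it is the Markov coded system of its code by Section 2. ∎

## 5. Proof of Theorem B

A flow equivalence is a homeomorphism of suspensions that preserves oriented orbits. The conjugacies and symbol expansions used to define flow equivalence in [KM] induce such homeomorphisms. The following property is therefore invariant:

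> Every periodic orbit is the backward limit set of some dense orbit.

Let $X$ be standard with reset; we use only that $W\ne\emptyset$. By (2′), a periodic point either contains a marker or is $a^\infty$ or $b^\infty$. In each case some admissible left-infinite sequence is asymptotic to it and ends with a marker: a left half of the point itself, or $a^\infty w$, or $b^\infty v$. Continue after that marker with a sequence containing every admissible word. This shows that $X$ has the property.

If the inverse had the property, some point of $X$ with dense orbit would end with $b^\infty$. By (S1) that point contains no marker, a contradiction. ∎

## 6. Proof of Theorem C

A *past* is a left-infinite sequence occurring in $X$. For a past or word $x$, let $\Gamma_l(x)$ be the set of words of length $l$ that can follow it.

The future $\lambda$-graph system has vertex sets $F_l=\{\Gamma_l(x):x\text{ a past}\}$ and truncation maps $\iota:F_{l+1}\to F_l$. It has an edge labelled $\sigma$ from $\Gamma_{l+1}(x)$ to $\Gamma_l(x\sigma)$ whenever $x\sigma$ is a past. A set of vertices is *hereditary* if it is closed under $\iota$-preimages and under following edges backwards. It is *proper* if it is nonempty and contains no whole level $F_l$. The past system is the future system of the reversed shift.

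The algebra $\mathcal O$ of the system [M1] is universal for partial isometries $S_\sigma$ and projections $E_\Gamma$ such that each $E_\Gamma$ commutes with each $S_\sigma S_\sigma^*$ and
$$\sum_\sigma S_\sigma S_\sigma^*=1=\sum_{\Gamma\in F_l}E_\Gamma,\qquad E_\Gamma=\sum_{\iota\Gamma'=\Gamma}E_{\Gamma'},\qquad S_\sigma^*E_\Gamma S_\sigma=\sum_{\Gamma'\xrightarrow{\sigma}\Gamma}E_{\Gamma'}.$$

Let $N$ be as in the necessity part of Proposition 1.

### Non-simplicity

Let $T$ be a nonempty set of pasts that is closed under deleting the last letter and under admissibly appending a letter. On $\ell^2(T)$, let $S_\sigma$ append $\sigma$, giving $0$ when this is inadmissible. Let $E_\Gamma$ project onto the pasts with $\Gamma_l(x)=\Gamma$. These operators satisfy the relations. Taking $T$ to be all pasts shows that every $E_\Gamma$ is nonzero in $\mathcal O$.

Suppose that some vertex is realized by no past in $T$. Then the unrealized vertices form a proper hereditary set. Moreover, the representation on $\ell^2(T)$ has nonzero kernel, so $\mathcal O$ is not simple. We apply this twice.

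*The reversed shift.* Let $T$ consist of its pasts that begin with $b^\infty$. By (S1), none of them can be followed by a marker, so some vertex is unrealized. This proves the last assertion of Theorem C.

*A shift with a counter exit $v$.* Let $T$ consist of the pasts with infinitely many markers. For $x\in T$, let $f$ be its suffix starting at the last marker. If $j\ge N$ and $xb^jv$ is admissible, then $fb^jv\in M$. So $f=ua^kcb^i$ and $i+j-k\in R(u,v)$, where $u,k,i$ are determined by $f$.

Hence $b^jv$ can follow $x$ for at most $C=N+\max_u|R(u,v)|$ values of $j\ge0$. But it can follow $b^\infty$ for every $j$. Thus $\Gamma_l(b^\infty)$ is unrealized for $l\ge C+|v|$. This shows that each of (ii) and (iii) implies (i).

**Counterexample to [KM, Theorem 4.1(i) and Corollary 4.2(i)].** The coded system of
$$\{a^kb^m\rho:1\le m\le k\}\cup\{a^kb^k\tau:k\ge1\}$$
is one of the standard shifts with reset listed in [KM]. Here $\rho$ is a reset exit and $\tau$ is a counter exit, so its algebra is not simple. Concretely, $b^\infty$ is the only past that can be followed both by $\tau$ and by $b\tau$, so $\Gamma_2(b^\infty)$ is already unrealized in $T$.

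### Simplicity

Assume (i). We follow the reachability scheme of [KM, Theorem 4.1], which works under this hypothesis.

*Every past can be continued to a marker in a bounded number of steps.* By compactness it suffices to prove this for admissible words $f$. Extend $f$ to the left until it contains a marker, and discard what precedes its last marker. Take a shortest excursion $fg$.

Suppose $g$ is very long, so that $fg\in M$. If $g$ contains more than $N$ letters of the run $b^m$, delete one of them. Otherwise $g$ contains a long part of $a^k$, and $m\le N$ if the run $b^m$ is present; in this case delete one $a$. Since all $R(u,v)$ are half-lines, the result is still a long word of $M$. It is therefore a shorter excursion extending $f$, a contradiction.

*Every vertex equals $\Gamma_l(f)$ for a word $f$ beginning with a marker.* This is clear for pasts containing a marker. By (2′), every other past is $a^\infty g$ or $b^\infty g$ for a word $g$. Since $\Gamma_{l+|g|}(x)$ determines $\Gamma_l(xg)$, it suffices to treat $a^\infty$ and $b^\infty$. Fix $u\in U$. For large $m$,
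$$\Gamma_l(ua^m)=\Gamma_l(a^\infty),\qquad \Gamma_l(ua^{2m}cb^m)=\Gamma_l(b^\infty).$$
The inclusions $\subset$ hold by compactness. For $\supset$, extend each of the finitely many words on the right until it contains a marker. It then begins with $a^jw$ for some $w\in W$, respectively with $b^jv$ for some $v\in V$. Now apply (3), respectively (4).

*Conclusion.* Fix such a vertex $\Gamma=\Gamma_l(f)$, and fix $u\in U$ and $v\in V$. From any past we can reach a marker, and then $u$, in boundedly many steps. Continue with either $a^{k+1}cb^Nv$ or $a^kcb^{N+1}v$, and then with a fixed word ending in $f$. All large $k$ are allowed, so the total length can be made equal to an $n$ that does not depend on the past. Hence:

> For each $\Gamma\in F_l$ there is $n$ such that every vertex of $F_{l+n}$ has two differently labelled paths to $\Gamma$.

A hereditary set containing $\Gamma$ therefore contains $F_{l+n}$, which proves (ii).

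For (iii) we use Matsumoto's general criterion [M2], stated with our orientation of edges. The algebra $\mathcal O$ is simple and purely infinite if both of the following hold:

- ($\lambda$-irreducibility) For all $\Gamma,\Gamma'\in F_l$ there is $n$ such that every vertex of $\iota^{-n}(\Gamma')$ has a path to $\Gamma$.
- ($\lambda$-condition (I)) Every vertex is the end of two differently labelled paths with a common start.

Both follow from the displayed statement. ∎

## 7. The K-groups

**Theorem D** ([KM, Theorem 5.11]). *For the coded system of $\{a^kb^m\rho_i:1\le m\le k,\ 1\le i\le d\}$, and for its reversal, $K_0\cong\mathbb Z/d\oplus\mathbb Z$ and $K_1=0$.*

*Proof.* Let $G=\varinjlim\mathbb Z^{F_l}$, the group of integer functions of a past $x$ that depend only on some $\Gamma_l(x)$. Put $(\Lambda f)(x)=\sum_\sigma f(x\sigma)$, summing over admissible $\sigma$. The general formula of [M1] says that $K_0$ and $K_1$ are the cokernel and kernel of $1-\Lambda$ on $G$. We compute in $G$ itself instead of level by level.

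For the first shift, $f\in G$ is a pair $(s,t)$ of eventually constant integer sequences indexed from $0$. Here $s_k$ is the value after a marker followed by $a^k$. The entry $t_j$ is the value when the last letter is $b$ and at most $j$ further $b$'s are allowed. The limits $s_\infty,t_\infty$ are the values on marker-free pasts. With $t_{-1}=0$, the equation $(1-\Lambda)(s,t)=(s',t')$ reads
$$s'_k=s_k-s_{k+1}-t_{k-1},\qquad t'_j=t_j-t_{j-1}-ds_0.$$
Given $s_0$ and $t$, the first equation determines $s$, which is eventually constant exactly when $s'_\infty+t_\infty=0$. The second is equivalent to $t'_\infty=-ds_0$ and $t_j=\sum_{i\le j}(t'_i-t'_\infty)$. So $1-\Lambda$ is injective, and its image is the kernel of the surjection
$$(s',t')\mapsto\Big(t'_\infty\bmod d,\ \ s'_\infty+\sum_j(t'_j-t'_\infty)\Big)\in\mathbb Z/d\oplus\mathbb Z.$$

For the reversal, let $s_k$ be the value after a marker followed by $b^k$. Let $t_j$ be the value when the last letter is $a$ and $j$ further $a$'s are required. The first equation is unchanged. The second becomes $t'_0=-ds_0$ and $t'_j=t_j-t_{j-1}$ for $j\ge1$.

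A solution exists exactly when $d\mid t'_0$ and $t'_\infty=0$. It is unique, because $t_\infty=-s'_\infty$ fixes the additive constant in $t$. So $1-\Lambda$ is again injective, and $(s',t')\mapsto(t'_0\bmod d,\ t'_\infty)$ identifies its cokernel with $\mathbb Z/d\oplus\mathbb Z$. ∎

The universal coefficient sequence quoted in [KM, §5] now gives the Bowen–Franks groups $BF^0\cong\mathbb Z/d$ and $BF^1\cong\operatorname{Hom}(K_0,\mathbb Z)\cong\mathbb Z$. The value $\mathbb Z^2$ printed in [KM, Theorem 5.10] should therefore be $\mathbb Z$.
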